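\documentclass[10pt,oneside,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\ssl}{\mathrm{sl}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ext}{{\textstyle\bigwedge}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{Blocks and Wildness for $W(n)$: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

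\maketitle

\addtocounter{section}{-1}
\section{Introduction}

The derivations of the Grassmann algebra on $n$ generators form the Lie
superalgebra $W(n)=W(0,n)$, one of the Cartan type series in Kac's
list~\cite{Kac}. Its simple finite-dimensional modules are
known~\cite{BL}, but complete reducibility fails. Shomron~\cite{Sh} showed
that, for $n\ge3$, the blocks of the category of finite-dimensional modules
are indexed by $(\CC/\ZZ)\times\ZZ_2$, and that all of them are wild. We give a
short proof of these two statements (Theorems \ref{blocks}
and~\ref{wild}). It needs only the Poincar\'e--Birkhoff--Witt (PBW) theorem,
Frobenius reciprocity and Pieri's rule.

The argument of~\cite{Sh} passes through the subalgebra $\ssl(1,n)$. It uses
projectivity of typical modules, a Koszul resolution, semicontinuity of
cohomology, generic simplicity of Kac modules, and an embedding theorem for
$\Ext$-quivers. In place of all this, we induce modules over $W(n)_{\ge0}$
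that live in two consecutive degrees. A comparison of two
$\gl(n)$-multiplicities gives enough non-split extensions to determine the
blocks. For wildness we choose seven weights whose parities force induction to
be fully faithful. The proof is the same for every block, and never asks
whether a Kac module is simple.

The last section, which is not needed for the two theorems, recovers the
application in~\cite{Sh}: the centre of $U(W(n))$ is trivial. The restriction
on~$n$ is necessary, since $W(2)\cong\ssl(1,2)$ is not wild~\cite{Ger}.

The plan of linking Kac modules whose weights differ by a root of degree one,
and of reading wildness from a quiver of such links, comes from~\cite{Sh}.
Describing modules over a semidirect product by a quiver is a standard device;
see Makedonskyi~\cite[\S3]{Mak}. So is the use of Frobenius reciprocity to
study extensions of induced modules; see Boe, Nakano and
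Wiesner~\cite[\S2]{BNW} for the modular Witt algebra. Duan, Shu and
Yao~\cite{DSY} use projective covers to find the blocks of a related category
of graded modules, which are allowed to be infinite-dimensional.

\section{Conventions}\label{sec:conventions}

Throughout, $n\ge3$ and the ground field is~$\CC$. Modules over Lie
superalgebras are finite-dimensional and $\ZZ_2$-graded, and morphisms are
even. We write $\M$ for the category of all such $W(n)$-modules; the Cartan
subalgebra is not required to act semisimply.

An Abelian category is the direct sum of a family of full subcategories if
there are no non-zero morphisms between different members of the family and
every object is a finite direct sum of objects from them. A \emph{block} is a
non-zero summand admitting no further decomposition. An indecomposable object
lies in a single summand, and every extension between objects of different
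summands splits.

\section{Quivers and representation type}

As in~\cite{Sh}, a $\CC$-linear Abelian category is \emph{wild} if it receives
a fully faithful exact linear functor from the finite-dimensional modules over
the free algebra $\CC\langle x,y\rangle$. We need just one wild quiver, a
hexagon with a tail:
\[
Q:\qquad
\vcenter{\xymatrix@R=26pt@C=26pt{
 & a_1 \ar[dl]_{q} \ar[d]_{T} \ar[dr] & a_2 \ar[dl] \ar[dr] & a_3 \ar[dl] \ar[d] \\
b_{11} & b_{12} & b_{13} & b_{23}
}}
\]
Its arrows are $a_i\to b_{ij}$ and $a_j\to b_{ij}$ for $1\le i<j\le3$, together
with $a_1\to b_{11}$. The following lemma is classical; we include the usual
kind of proof.

\begin{lemma}\label{quiver}
The category of finite-dimensional representations of\/~$Q$ is wild.
\end{lemma}

\begin{proof}
Given a $\CC\langle x,y\rangle$-module $N$, place $N$ at $b_{11}$ and
$N\oplus N$ at the other six vertices. Put
\[
q(u,v)=v,\qquad T(u,v)=(xu+yv,\,u),
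\]
and let the five remaining arrows be identities. This is an exact faithful
functor. Consider a morphism between the representations attached to $N$
and~$N'$. The identity arrows make its six components on the hexagon equal to
one map~$\Phi$; let $\phi$ be its component at~$b_{11}$. The two projections
$N\oplus N\to N$ are $qT$ and~$q$, so the relations $q\Phi=\phi q$ and
$T\Phi=\Phi T$ give $\Phi=\phi\oplus\phi$. The second relation then says that
$\phi$ commutes with $x$ and~$y$. Thus the functor is full.
\end{proof}

\section{The superalgebra $W(n)$}

Let $\g=W(n)=\Der\ext[\xi_1,\ldots,\xi_n]$, and write
$\partial_i=\partial/\partial\xi_i$. The eigenspaces of the Euler field
$Z=\sum_i\xi_i\partial_i$ give a grading $\g=\bigoplus_{k=-1}^{n-1}\g_k$, in
which $\g_k$ has parity~$k$. The elements $\xi_i\partial_j$ are the matrix
units of $\g_0\cong\gl(n)$. If $V$ is the standard $\g_0$-module, then
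\[
\g_{-1}\cong V^*,\qquad \g_1\cong\ext^2V\otimes V^*.
\]

Weights of the diagonal matrices are written
$\lambda=\sum_i\lambda_i\veps_i$, and $|\lambda|=\sum_i\lambda_i$. A weight is
\emph{dominant} if $\lambda_i-\lambda_{i+1}\in\ZZ_{\ge0}$ for all $i<n$. The
simple $\g_0$-modules are, up to parity, the modules $L(\lambda)$ of dominant
highest weight~$\lambda$, and $Z$ acts on $L(\lambda)$ by~$|\lambda|$. We use
Pieri's rule~\cite[(6.9)]{FH}:
\[
\ext^rV\otimes L(\lambda)\cong\bigoplus_\nu L(\nu),
\]
where $\nu$ runs over the dominant weights obtained by adding~$1$ to $r$
distinct coordinates of~$\lambda$. (The case of general $\lambda$ follows from
that of partitions on twisting by a multiple of the trace.)

Choose a representative $c\in\CC$ of each class in $\CC/\ZZ$, and fix
$t=(c,\pi)\in(\CC/\ZZ)\times\ZZ_2$. For $\lambda\in(c+\ZZ)^n$ put
\[
p_t(\lambda)=\pi+|\lambda|-nc \pmod 2 .
\]
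Let $\Lambda_t$ be the set of dominant weights in $(c+\ZZ)^n$, where $c+\ZZ$ is
ordered like~$\ZZ$. For $\lambda\in\Lambda_t$ we give $L(\lambda)$ the
parity~$p_t(\lambda)$. When $\lambda,\mu\in\Lambda_t$ and $|\mu|=|\lambda|+1$,
set
\[
m_+(\lambda,\mu)=\dim\Hom_{\g_0}\bigl(\g_1\otimes L(\lambda),L(\mu)\bigr),\qquad
m_-(\lambda,\mu)=\dim\Hom_{\g_0}\bigl(L(\lambda),\g_{-1}\otimes L(\mu)\bigr).
\]
In both cases source and target have the same parity, so the
$\ZZ_2$-grading plays no part in the count.

\begin{lemma}\label{pieri}
The number $m_-(\lambda,\mu)$ is\/ $1$ if $\mu-\lambda$ is one of the
$\veps_i$, and\/ $0$ otherwise. Moreover, $m_+(\lambda,\mu)>m_-(\lambda,\mu)$
in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $\mu-\lambda=\veps_i+\veps_j-\veps_k$ with $i,j,k$ distinct;
\item[\rm(b)] $\mu-\lambda=\veps_i$ and $\mu_1>\mu_2>\mu_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
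Moving $V^*$ across, we have
\[
m_-=\dim\Hom_{\g_0}\bigl(V\otimes L(\lambda),L(\mu)\bigr),\qquad
m_+=\dim\Hom_{\g_0}\bigl(\ext^2V\otimes L(\lambda),V\otimes L(\mu)\bigr).
\]
Pieri's rule gives the first assertion. It also shows that $m_+$ counts the
dominant weights $\nu$ obtainable both by raising two distinct coordinates
of~$\lambda$ and by raising one coordinate of~$\mu$.

In case~(a), take $\nu=\lambda+\veps_i+\veps_j=\mu+\veps_k$. This is the
coordinatewise maximum of $\lambda$ and~$\mu$, so it is dominant, and
$m_+\ge1>0=m_-$. In case~(b), take $\nu=\mu+\veps_j$ with
$j\in\{1,2,3\}\setminus\{i\}$. These weights are dominant, so
$m_+\ge2>1=m_-$.
\end{proof}

\section{Kac modules}

Put $\p=\g_{\ge0}$. For a $\p$-module $E$, let
$K(E)=U(\g)\otimes_{U(\p)}E$, and identify $E$ with $1\otimes E$. By PBW,
\[
K(E)\cong\ext(\g_{-1})\otimes E
\]
as a $\g_0$-module. Hence $K$ is an exact functor with values in~$\M$.
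Frobenius reciprocity says that restriction to~$E$ is a bijection
$\Hom_\g(K(E),M)\to\Hom_\p(E,M)$.

\begin{definition}
For $\lambda\in\Lambda_t$, the \emph{Kac module} $K(\lambda)$ is
$K(L(\lambda))$, with $\g_{\ge1}$ acting on $L(\lambda)$ by zero.
\end{definition}

The $|\lambda|$-eigenspace of $Z$ in $K(\lambda)$ is $L(\lambda)$, and it
generates $K(\lambda)$. By Schur's lemma, every endomorphism of $K(\lambda)$ is
a scalar. In particular, $K(\lambda)$ is indecomposable.

\section{Extensions}

Let $A$ and $B$ be $\g_0$-modules on which $Z$ acts by scalars $h$ and $h+1$,
and let $f\colon\g_1\otimes A\to B$ be a $\g_0$-morphism. Make $E=A\oplus B$
into a $\p$-module by
\[
Xa=f(X\otimes a)\quad(X\in\g_1,\ a\in A),\qquad \g_1B=0,\qquad \g_{\ge2}E=0.
\]
The relations involving $\g_0$ hold because $f$ is equivariant. The others hold
because brackets and products of two elements of $\g_{\ge1}$ both act by zero.
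We call $E$ a \emph{two-step module} of degree~$h$. The top two eigenspaces
of~$Z$ in $K(E)$ are
\begin{equation}\label{top}
K(E)_{h+1}=B,\qquad K(E)_h=A\oplus(\g_{-1}\otimes B).
\end{equation}
Both results of this section are read off from~\eqref{top}.

\begin{prop}\label{nonsplit}
If $m_+(\lambda,\mu)>m_-(\lambda,\mu)$, there is a non-split exact sequence
$0\to K(\mu)\to M\to K(\lambda)\to0$.
\end{prop}

\begin{proof}
Each $\g_0$-morphism $f\colon\g_1\otimes L(\lambda)\to L(\mu)$ defines a
two-step module $E_f=L(\lambda)\oplus L(\mu)$, and hence an exact sequence
\[
0\to K(\mu)\to K(E_f)\to K(\lambda)\to0.
\]
Suppose it has a section. By~\eqref{top}, the section sends $v\in L(\lambda)$
to $v+s(v)$, for some $\g_0$-morphism
$s\colon L(\lambda)\to\g_{-1}\otimes L(\mu)\subset K(\mu)$. Since $\g_1$ kills
$v$ in $K(\lambda)$, it kills $v+s(v)$ in $K(E_f)$. Thus
\[
f(X\otimes v)=-X\,s(v)\qquad(X\in\g_1).
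\]
The right side is computed in $K(\mu)$, so it depends only on~$s$, and does so
linearly. The maps $f$ giving split sequences therefore lie in a subspace of
dimension at most $m_-(\lambda,\mu)$. But $f$ ranges over a space of dimension
$m_+(\lambda,\mu)$.
\end{proof}

\begin{prop}\label{full}
Let $E=A\oplus B$ and $E'=A'\oplus B'$ be two-step modules of the same degree.
If\/ $\Hom_{\g_0}(A,\g_{-1}\otimes B')=0$, then
$K\colon\Hom_\p(E,E')\to\Hom_\g(K(E),K(E'))$ is bijective.
\end{prop}

\begin{proof}
By reciprocity, we must show that every $\p$-morphism $E\to K(E')$ has image
in~$E'$. Such a morphism commutes with~$Z$, so by~\eqref{top} it sends $B$ into
$B'$ and $A$ into $A'\oplus(\g_{-1}\otimes B')$. Its component
$A\to\g_{-1}\otimes B'$ is a $\g_0$-morphism, hence zero.
\end{proof}

\section{Blocks and wildness}

Let $\M_t$ be the full subcategory of~$\M$ whose objects have all their
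generalised weights $\lambda$ in $(c+\ZZ)^n$, with the generalised
$\lambda$-weight space purely of parity~$p_t(\lambda)$.

\begin{lemma}\label{split}
We have $\M=\bigoplus_t\M_t$.
\end{lemma}

\begin{proof}
A module is the direct sum of the even and odd parts of its generalised weight
spaces. Its weights satisfy $\lambda_i-\lambda_j\in\ZZ$, so each of these parts
obeys the defining condition for exactly one~$t$. A weight vector of~$\g$ has a
weight $\alpha\in\ZZ^n$ and parity~$|\alpha|$, so the sum of the parts
belonging to~$t$ is a submodule. Morphisms preserve generalised weight and
parity.
\end{proof}

The same proof shows that $K(E)\in\M_t$ whenever $E$ is, over~$\g_0$, a sum of
modules $L(\lambda)$ with $\lambda\in\Lambda_t$.

\begin{thm}\label{blocks}
The blocks of\/ $\M$ are the categories $\M_t$, for
$t\in(\CC/\ZZ)\times\ZZ_2$.
\end{thm}

\begin{proof}
Suppose $\M_t=\mathcal C\oplus\mathcal D$. For $\lambda,\mu\in\Lambda_t$, write
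$\lambda\sim\mu$ if the indecomposable modules $K(\lambda)$ and $K(\mu)$ lie in
the same summand. By Proposition~\ref{nonsplit}, this holds in cases (a)
and~(b) of Lemma~\ref{pieri}.

The weights $\veps_1+\veps_2-\veps_n$ and $\veps_1-\veps_{n-1}-\veps_n$ are
dominant. By case~(a), adding either of them to an element of $\Lambda_t$
preserves its class; for the second, apply~(a) with the two weights
interchanged. Hence $\lambda\sim\lambda+\delta$ for all $\lambda\in\Lambda_t$,
where
\[
\delta=2\veps_1+\veps_2-\veps_{n-1}-2\veps_n
\]
is their sum. The first three coordinates of $\delta$ are $(2,0,-2)$ if $n=3$,
$(2,1,-1)$ if $n=4$, and $(2,1,0)$ if $n\ge5$. They are always strictly
decreasing. So if $\lambda$ and $\mu=\lambda+\veps_i$ both lie in~$\Lambda_t$,
case~(b) applies to $\lambda+\delta$ and $\mu+\delta$, and
\[
\lambda\sim\lambda+\delta\sim\mu+\delta\sim\mu.
\]
Now let $d\in c+\ZZ$ with $d\ge\lambda_1$. Repeatedly adding~$1$ to the first
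coordinate that is less than~$d$ leads from $\lambda$ to $(d,\ldots,d)$ through
dominant weights. Any two elements of $\Lambda_t$ are therefore equivalent, and
we may assume that all the $K(\lambda)$ lie in~$\mathcal C$.

Let $M\in\M_t$ be non-zero. The eigenspace of $Z$ in~$M$ whose eigenvalue has
the largest real part is $\g_0$-stable and is killed by $\g_{\ge1}$. It
contains some $L(\lambda)$ with $\lambda\in\Lambda_t$, and reciprocity gives a
non-zero morphism $K(\lambda)\to M$. Thus $M\notin\mathcal D$, and
$\mathcal D=0$.
\end{proof}

\begin{remark}
The translation by $\delta$ is needed near the walls. The difference $m_+-m_-$
is the multiplicity that computes $\Ext^1(K(\lambda),K(\mu))$, for non-integral
weights, in~\cite[Theorem~5.2]{Sh}. It is asserted there to be non-zero for all
dominant pairs $\lambda$ and $\mu=\lambda+\veps_i$. However, $m_+=m_-=1$ when
$\lambda=(c,\ldots,c)$ and $i=1$. The proof above covers such weights as well.
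\end{remark}

\begin{thm}\label{wild}
Every block $\M_t$ is wild.
\end{thm}

\begin{proof}
Choose $\omega\in\Lambda_t$ with $\omega_i-\omega_{i+1}\ge4$ for all $i<n$, and
put
\[
\alpha_1=-\veps_1+\veps_2+\veps_3,\qquad
\alpha_2=\veps_1-\veps_2+\veps_3,\qquad
\alpha_3=\veps_1+\veps_2-\veps_3.
\]
Identify the vertices of $Q$ with the weights
\[
a_i=\omega+\alpha_i,\qquad b_{ij}=\omega+\alpha_i+\alpha_j.
\]
These seven weights are distinct. They differ from $\omega$ by at most~$2$ in
each coordinate, so they lie in~$\Lambda_t$. Along each arrow
$\gamma\colon a\to b$, the difference $b-a$ is one of the~$\alpha_j$. By
Lemma~\ref{pieri}(a), we can fix a non-zero $\g_0$-morphism
$f_\gamma\colon\g_1\otimes L(a)\to L(b)$.

To a representation $R$ of $Q$, on purely even spaces, attach the two-step
module $E(R)$ of degree $|\omega|+1$ given by
\[
A=\bigoplus_{\text{sources }a}L(a)\otimes R_a,\qquad
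B=\bigoplus_{\text{sinks }b}L(b)\otimes R_b,\qquad
f=\sum_\gamma f_\gamma\otimes R_\gamma .
\]
This functor is exact. By Schur's lemma, a $\g_0$-morphism $E(R)\to E(R')$ is
the same as a family of linear maps $\psi_\nu\colon R_\nu\to R'_\nu$, one for
each vertex. It commutes with $\g_1$ precisely when
\[
f_\gamma\otimes(\psi_bR_\gamma-R'_\gamma\psi_a)=0
\]
for each arrow $\gamma\colon a\to b$. Since $f_\gamma\neq0$, this means that
$\psi$ is a morphism of representations of~$Q$. So $R\mapsto E(R)$ is fully
faithful.

Now let $a$ be any source and $b$ any sink, whether or not they are joined by
an arrow. \emph{The first three coordinates of $b-a$ are odd}, since $b-a$ is a
signed sum of three of the~$\alpha_j$. Thus $b-a$ is none of the $\veps_i$, and
$m_-(a,b)=0$ by Lemma~\ref{pieri}. Proposition~\ref{full} therefore applies to
every pair $E(R)$, $E(R')$. It follows that $R\mapsto K(E(R))$ is a fully
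faithful exact functor into~$\M_t$, and Lemma~\ref{quiver} completes the proof.
\end{proof}

\section{The centre of $U(W(n))$}

The idea of deducing the next result from the block decomposition is credited
in~\cite{Sh} to Gorelik. Here the deduction is made by a direct calculation
with symbols.

\begin{prop}
The centre of $U(\g)$ is $\CC$.
\end{prop}

\begin{proof}
A central element $z$ commutes with $Z$, so it has degree zero and is even. Its
generalised eigenspaces decompose the category $\M_{(0,0)}$, so by
Theorem~\ref{blocks} it has only one eigenvalue there. It acts on each Kac
module by a scalar. After subtracting a constant, we may thus assume that $z$
kills $K(\lambda)$ for all dominant $\lambda\in\ZZ^n$.

By PBW, $U(\g)=U(\p)\oplus\g_{-1}U(\g)$. The component $u$ of $z$ in $U(\p)$
has degree zero, so $u\in U(\g_0)$. Since
$K(\lambda)=L(\lambda)\oplus\g_{-1}K(\lambda)$, the element $u$ kills every
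$L(\lambda)$ with $\lambda$ integral. The algebra $U(\g_0)$ acts faithfully by
invariant differential operators on $\CC[\mathrm{GL}(n)]$, which is a sum of
such modules. Hence $u=0$ and $z\in\g_{-1}U(\g)$.

Suppose $z\ne0$. Its symbol $s\in S(\g)=\ext(\g_{-1})\otimes S(\p)$ is
non-zero, is $\g$-invariant, and lies in the ideal generated by~$\g_{-1}$. Let
$s_k\in\ext^k(\g_{-1})\otimes S(\p)$ be its non-zero component with $k$
minimal, so that $k\ge1$. Write $\iota_i$ for the odd derivative of $S(\g)$
with respect to the generator~$\partial_i$. The element $\xi_jZ\in\g_1$
satisfies $[\xi_jZ,\p]\subset\p$ and
$[\xi_jZ,\partial_i]=\delta_{ij}Z-\xi_j\partial_i$. The component of
$\ad(\xi_jZ)s=0$ in $\ext^{k-1}(\g_{-1})\otimes S(\p)$ therefore reads
\[
\sum_i(\delta_{ij}Z-\xi_j\partial_i)\,\iota_i(s_k)=0\qquad(1\le j\le n).
\]
The matrix of this system has entries in the polynomial ring $S(\g_0)$. Its
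determinant is non-zero, since the specialisation
$\xi_j\partial_i\mapsto\delta_{ij}$ sends it to $(n-1)^n$. As $S(\g)$ is free
over $S(\g_0)$, all the $\iota_i(s_k)$ vanish. Then
$ks_k=\sum_i\partial_i\,\iota_i(s_k)=0$, a contradiction.
\end{proof}

\end{document}
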